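\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm O}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}
\title{Asymptotically Optimal One- and Two-Sample Testing\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether one test can be optimal against every alternative when the dimension of the data is unrestricted. The universal tests of Hoeffding and their kernel counterparts attain optimal error exponents on a fixed sample space, but their guarantees are not uniform in the dimension. We derive a finite-sample sufficient condition for universal optimality, in which the number of types is replaced by the Hilbert--Schmidt norm of a subsampling operator. For Gaussian populations with unknown means and covariance matrices, we bound this norm independently of the dimension and the sample size. As a result, one invariant test is asymptotically as efficient as the most powerful invariant test that knows the alternative: if the latter has error probabilities $\alpha,\beta\le1/3$ with $n$ observations, the former attains them with $n\,(1+C/\min\{n,\ln(1/\alpha\beta)\}^{1/4})$ observations. The constant $C$ is absolute, and there is no condition on the dimension or the alternative. This holds for one-sample, two-sample and independence testing. For arbitrary distributions on a Polish space, the same sufficient condition gives kernel tests whose two error probabilities are, at every sample size, within constant factors of the optimum for smoothed data.
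\end{abstract}

\section{Introduction}

A one-sample test decides whether a sample was drawn from a given distribution $P$, and a two-sample test decides whether two samples were drawn from the same distribution. In neither problem is the alternative known. The basic question is how much this ignorance costs, compared with an oracle that designs its test for the alternative at hand.

On a finite alphabet, Hoeffding \cite{Hoeffding} proved that it costs nothing in the error exponent, and Gutman \cite{Gutman} treated two samples. Extensions to continuous alphabets appear in \cite{Tusnady,ZG}. Zhu, Chen, Chen and Yang \cite{Zhu} showed that tests based on the Maximum Mean Discrepancy (MMD) attain the optimal type-II exponent on $\R^d$ in both problems. Recent refinements include \cite{GCG,HRK,Ramdas26}. In regular parametric models, and in particular for Gaussian populations, the likelihood ratio test plays the same role \cite{Bahadur,Hsieh}.

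These theorems fix the sample space and let the sample size grow. The loss that they neglect increases with the number of parameters \cite{Unnikrishnan}, and for Gaussian populations this number is of order $d^2$. When $d$ is comparable to the sample size, the loss is no longer of lower order. The power of kernel tests is likewise known to decrease with the dimension \cite{Ramdas15}. Moreover, in high dimensions every test misses some alternatives that another test detects \cite{KP}. One must therefore ask for less than the performance of an oracle that knows the coordinates in which the deviation occurs. The classical benchmark of multivariate analysis is the most powerful \emph{invariant} test \cite{Muirhead}, which is designed for the true alternative but does not depend on the choice of coordinates.

This benchmark has been studied in high dimensions one family of alternatives at a time. Power envelopes are known for a bounded number of weak spikes \cite{OMH,JO}, and optimal linear spectral statistics for related models are found in \cite{Dobriban}. Error exponents for a single strong spike are computed in \cite{BDMN}. Tests that are minimax or Bayes optimal for dense alternatives are given in \cite{CaiMa,HPT}. The appropriate statistic changes from one family to the next, and power enhancement \cite{FLY} combines a few such statistics. To our knowledge, no test has been shown to match the invariant benchmark at all alternatives when the dimension grows, even for a single covariance matrix. We show that such a test exists.

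\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, is a dimension-free form of Hoeffding's theorem for Gaussian one- and two-sample testing. A single test attains any error probabilities that an invariant oracle attains, using a sample that is larger by a factor $1+o(1)$. The $o(1)$ term vanishes when the sample sizes grow and either error probability tends to zero. It does not depend on the dimension, the means or the covariance matrices. The result thus covers sparse and dense spectra, all sides of the spectral phase transitions, and all speeds at which the errors may decay. The same holds for testing independence.

The proof has three parts. First, we give a general sufficient condition: a test can compete with all oracles that work on a randomly reduced data set, at a cost equal to the squared Hilbert--Schmidt norm of the reduction. Second, we show that for invariant functions of Gaussian data, discarding a fraction $\delta$ of the sample has cost at most $e^{200/\delta}$. The reason is that the invariants are indexed by integer partitions, whose number grows subexponentially and does not depend on $d$. Third, a sharp-threshold lemma converts this constant factor in error probability into a small fraction of additional observations.

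The sufficient condition also applies without any parametric assumption. It gives a finite-sample counterpart of the theorems of \cite{ZG,Zhu}, with a constant factor in place of a subexponential one (Theorem~\ref{thm:np}).

Several ideas come from earlier work. Comparison with a symmetric oracle in terms of sample size is used for discrete distributions in \cite{Acharya}. That symmetry together with noise should make a few low-degree statistics sufficient is a theme of the low-degree method; see \cite{HKK}. The expression of a $\chi^2$ divergence as a permanent, and its spectral bound, follow Han and Niles-Weed \cite{HNW}. Random rotations of Gaussian samples are standard \cite{Langsrud}. The sharp-threshold lemma uses Finner's inequality \cite{Finner} and a rotation argument of Kindler and O'Donnell \cite{KO}.

\subsection{Paper Organization}

Section~\ref{sec:problem} states the problems and the benchmark, and Section~\ref{sec:suff} gives the sufficient condition. Section~\ref{sec:rot} introduces the reduction for Gaussian data and states two results about it, whose proofs are in the appendices. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:np} treats nonparametric testing, Section~\ref{sec:indep} treats independence, and Section~\ref{sec:concl} concludes.

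A test is a measurable function $\phi$ with values in $[0,1]$, the probability of rejecting $H_0$. Samples in $\R^d$ are written as matrices with one observation in each row. All Gaussian distributions are nondegenerate.

\section{Problem Statement}
\label{sec:problem}

\subsection{One-Sample Testing}

We observe $y^m$ i.i.d.\ $\sim Q$ and test $H_0:Q=P$ for a given $P$. Except in Sections~\ref{sec:suff} and~\ref{sec:np}, both distributions are Gaussian on $\R^d$. After an affine change of coordinates, $P=\mathcal N(0,I_d)$. The mean and covariance matrix of $Q$ are arbitrary.

A test is \emph{invariant} if it is unchanged when the same orthogonal map is applied to all observations. Equivalently, it is a function of the Gram matrix of $y^m$, which is the maximal invariant.

\subsection{Two-Sample Testing}

We observe independent samples $x^n$ i.i.d.\ $\sim P$ and $y^m$ i.i.d.\ $\sim Q$, and test $H_0:P=Q$. Both means and both covariance matrices are unknown.

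A test is \emph{invariant} if it is unchanged when the same invertible affine map is applied to all observations. The maximal invariant is the orthogonal projection onto the column space of the centered pooled data matrix. Its distribution is the same under every null hypothesis.

We write all statements for two samples. Their one-sample versions are obtained by deleting everything that refers to $x^n$.

\begin{definition}
Fix an alternative. A pair $(\alpha,\beta)$ is \emph{achievable at sizes $(n,m)$} if some invariant test, which may depend on this alternative, has type-I error probability at most $\alpha$ and type-II error probability at most $\beta$.
\end{definition}

The achievable pairs are those of the Neyman--Pearson tests based on the maximal invariant. A pair remains achievable at larger sizes. We seek one test that attains every achievable pair, at every alternative, with nearly the same sample sizes.

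\section{A Sufficient Condition for Universal Hypothesis Testing}
\label{sec:suff}

In this section the whole data set is one random element $Y$ of a standard Borel space, and the null hypothesis is any family of laws $\sP$ for $Y$. A \emph{reduction} is a Markov kernel $K$ into another standard Borel space. We write $K_y$ for the law of its output given $Y=y$, $\sP K$ for the law of its output when $Y\sim\sP$, and $Kf(y)=\int f\,dK_y$. Define
\begin{equation}
\label{eq:T}
T_\sP(y)=\int\Big(\frac{dK_y}{d(\sP K)}\Big)^2d(\sP K),\qquad T(y)=\inf_\sP T_\sP(y),\qquad Z=\sup_\sP\E_\sP T_\sP(Y),
\end{equation}
with $T_\sP(y)=\infty$ if the derivative does not exist. We assume that $T$ is universally measurable, as it is in all our applications.

\begin{theorem}
\label{thm:suff}
Let $t>0$, and consider the test that rejects when $T(Y)>t$.
\begin{enumerate}
\item[a)] Its level is at most $Z/t$.
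\item[b)] Let $\phi$ be any test of the reduced data with $\E_{\sP K}\phi\le1/(4t)$ for all null laws $\sP$. Then, for every law $\sQ$ of $Y$,
\[\sQ(T\le t)\le2\,\E_{\sQ K}(1-\phi).\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Part a) is Markov's inequality. By the Cauchy--Schwarz inequality, for every null law with $T_\sP(y)<\infty$,
\[(K\phi(y))^2\le T_\sP(y)\,\E_{\sP K}\phi^2\le T_\sP(y)/(4t).\]
Taking the infimum shows that $K\phi(y)\le1/2$ whenever $T(y)\le t$. Thus $1\{T\le t\}\le2K(1-\phi)$, and integration with respect to $\sQ$ gives b).
\end{IEEEproof}

The theorem is useful when $K$ discards little information and $Z$ is small. The following standard identity computes $Z$.

\begin{lemma}
\label{lem:HS}
For any orthonormal basis $(f_i)$ of $L^2(\sP K)$, we have $\E_\sP T_\sP=\sum_i\|Kf_i\|_{L^2(\sP)}^2$. If this is finite, then $T_\sP=\sum_i|Kf_i|^2$ almost surely.
\end{lemma}
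\begin{IEEEproof}
If the left side is finite, apply Parseval's identity to $dK_y/d(\sP K)$. If the right side is finite, then $K$ is a Hilbert--Schmidt operator and has a square-integrable kernel. This kernel is the density of the joint law of input and output with respect to the product of their laws, so the left side is finite.
\end{IEEEproof}

\begin{remark}
For a simple null and a real basis, $k(y,y')=\sum_iKf_i(y)Kf_i(y')$ is a positive definite kernel with $\int k(y,y')\,d\sP(y')=1$. Hence $T(y)-1$ is the squared MMD between $\sP$ and the point mass at $y$. The test is an MMD test whose kernel acts on entire data sets.
\end{remark}

\section{Rotated Subsamples}
\label{sec:rot}

\subsection{The Reduction}

Let $\mathcal O_N$ be the group of $N\times N$ orthogonal matrices that fix the all-ones vector $\mathbf 1$. A \emph{rotated subsample} of size $n$ from $Y\in\R^{N\times d}$ consists of the first $n$ rows of $hY$, where $h$ is uniform on $\mathcal O_N$. If the rows of $Y$ are i.i.d.\ Gaussian, then $hY$ has the same law as $Y$. A rotated subsample is therefore an i.i.d.\ sample from the same population, under the null and under every alternative. The operation also commutes with affine maps of the observations.

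Given samples of sizes $(N,M)$, our reduction draws independent rotated subsamples of sizes $(n,m)$ and outputs their maximal invariant. The law $\sP K$ is the same for all nulls. Hence $T=T_\sP$ is an invariant statistic, and $Z$ is its null mean. We also write $Kf$ for the conditional mean of an arbitrary function $f$ of the rotated subsamples.

\subsection{Preliminary Results}

The first result is the source of the uniformity in $d$.

\begin{theorem}
\label{thm:trace}
Suppose that $N-n\ge64$, $M-m\ge64$, and $0<\delta\le\min\{1-n/N,\,1-m/M\}$. Then, in every dimension,
\[Z\le e^{200/\delta}.\]
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:poly} and~\ref{app:trace}.
\end{IEEEproof}

The second result says that, once one error probability is small, a few more observations reduce both by any constant factor.

\begin{lemma}[Sharp Threshold]
\label{lem:sharp}
Let $0<\eps\le1$, $\Lambda\ge1$ and $r=\lceil153^2\eps^{-1}\ln^2(16\Lambda/\eps)\rceil$. Suppose that $\alpha,\beta\in(0,1/2]$, that $\min\{\alpha,\beta\}\le e^{-32r/\eps}$, and that $(\alpha,\beta)$ is achievable at $(n,m)$. Then $(\alpha/\Lambda,\beta/\Lambda)$ is achievable at all sizes $(n',m')$ with
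\[n'\ge(1+\eps)n+25r,\qquad m'\ge(1+\eps)m+25r.\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:sharp}.
\end{IEEEproof}

\section{Asymptotically Optimal One- and Two-Sample Tests}
\label{sec:main}

\subsection{The Test and Its Optimality}

Suppose that the samples have sizes $(N,M)$. For each integer $j\ge2$ with $64j\le\min\{N,M\}$, let $T_j$ and $Z_j$ be the quantities in \eqref{eq:T} for rotated subsamples of sizes
\[n_j=\lfloor(1-1/j)N\rfloor,\qquad m_j=\lfloor(1-1/j)M\rfloor.\]
Theorem~\ref{thm:trace} gives $Z_j\le e^{200j}$. Our test rejects when
\begin{equation}
\label{eq:test}
T_\star=\sum_j2^{-j}\,T_j/Z_j>1/\alpha.
\end{equation}
The statistic $T_\star$ is invariant and has no tuning parameter. Its null mean is at most one, so the test has level $\alpha$ at all sample sizes.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property, in both the one- and the two-sample problem. Take any dimension $d$, any Gaussian alternative, and any $\alpha,\beta\in(0,1/3]$ such that $(\alpha,\beta)$ is achievable at sizes $(n,m)$. If
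\begin{equation}
\label{eq:ratio}
\min\Big\{\frac Nn,\frac Mm\Big\}\ge1+\frac{C}{\min\{n,\,m,\,\ln\frac1{\alpha\beta}\}^{1/4}},
\end{equation}
then the level $\alpha$ test \eqref{eq:test} has type-II error probability at most $\beta$ at this alternative.
\end{theorem}
\begin{IEEEproof}
We first show that there is an absolute constant $C_0\ge1$ such that, for every $\eps\in(0,1]$, the conclusion holds when
\begin{equation}
\label{eq:epsform}
\alpha\beta\le e^{-C_0/\eps^4},\qquad N\ge(1+\eps)n+C_0/\eps^3,\qquad M\ge(1+\eps)m+C_0/\eps^3.
\end{equation}
Put $j=\lceil4/\eps\rceil$ and $\Lambda=2^{j+2}e^{200j}$, so that $\ln\Lambda=O(1/\eps)$. Apply Lemma~\ref{lem:sharp} with $\eps/2$ in place of $\eps$; then $r=O(\eps^{-3})$. For large $C_0$, \eqref{eq:epsform} implies that $\min\{\alpha,\beta\}\le e^{-64r/\eps}$, that $64j\le\min\{N,M\}$, and that
\[n_j\ge(1-\eps/4)N-1\ge(1+\eps/2)n+25r,\]
with the same bound for $m_j$. Hence $(\alpha/\Lambda,\beta/\Lambda)$ is achievable at $(n_j,m_j)$. If our test accepts, then $T_j\le t$, where $t=2^jZ_j/\alpha$. Since $\alpha/\Lambda\le1/(4t)$, Theorem~\ref{thm:suff} bounds the probability of this event by $2\beta/\Lambda\le\beta$.

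Now let $\ell=\min\{n,m,\ln\frac1{\alpha\beta}\}$. If $\ell\ge C_0$, take $\eps=(C_0/\ell)^{1/4}$. Then $C_0/\eps^3=\eps\ell$, so \eqref{eq:epsform} holds as soon as $N/n$ and $M/m$ are at least $1+2\eps$.

If $\ell<C_0$, run the oracle on $b$ disjoint blocks and take a majority vote, with $b$ odd. As $\alpha,\beta\le1/3$, an absolute constant $b$ makes $(\alpha,\min\{\beta,e^{-C_0}\})$ achievable at $(bn,bm)$. For this pair, \eqref{eq:epsform} holds with $\eps=1$ as soon as $N/n$ and $M/m$ are at least $2b+C_0$. Both cases are covered by \eqref{eq:ratio} with $C=(2b+C_0)C_0^{1/4}$.
\end{IEEEproof}

In particular, the test is always within an absolute constant factor of the oracle's sample size. For vanishing errors, the factor tends to one.

\begin{corollary}
\label{cor:eff}
Let $n,m\to\infty$, and let the dimension and the alternative vary arbitrarily. Suppose that $(\alpha_{n,m},\beta_{n,m})\in(0,1/3]^2$ is achievable at $(n,m)$ and that $\alpha_{n,m}\beta_{n,m}\to0$. Then the test \eqref{eq:test} attains these error probabilities with sample sizes $(1+o(1))n$ and $(1+o(1))m$.
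\end{corollary}

The three cases $\beta\to0$ with $\alpha$ fixed, $\alpha\to0$ with $\beta$ fixed, and $\alpha,\beta\to0$ are the regimes of Stein, Bahadur and Hoeffding. The test has relative efficiency one in each of them. In the one-sample problem, the restriction to invariant competitors can be replaced by a minimax criterion.

\begin{corollary}
\label{cor:minimax}
Let $\mathcal Q$ be any rotation-invariant class of Gaussian alternatives to $\mathcal N(0,I_d)$, and let $\alpha,\beta\in(0,1/3]$. Suppose that some level $\alpha$ test, invariant or not, has type-II error probability at most $\beta$ throughout $\mathcal Q$ with $m$ observations. Then so does the test \eqref{eq:test}, for all $M$ satisfying \eqref{eq:ratio}.
\end{corollary}
\begin{IEEEproof}
Averaging the given test over $\Or(d)$ shows that $(\alpha,\beta)$ is achievable at each $Q\in\mathcal Q$.
\end{IEEEproof}

Thus one test is simultaneously minimax, in the sense of \eqref{eq:ratio}, for separation in relative entropy, in total variation, and in every unitarily invariant norm of the covariance, with or without rank constraints.

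\subsection{Remarks}

\subsubsection{The errors must vanish for full efficiency} Take $d=1$ and a variance slightly above or below one. The two oracles are opposite one-sided tests, and at fixed $(\alpha,\beta)$ no single test has efficiency one against both. Some dependence on $\alpha\beta$ in \eqref{eq:ratio} is therefore necessary. We do not claim that the exponent $1/4$ is optimal.

\subsubsection{Form of the statistic} Appendix~\ref{app:trace} shows that the relevant invariants are the $\Or(d)$-invariant polynomials in a standardized mean vector $v$ and a standardized scatter matrix $B$. These are generated by $\operatorname{tr}B^k$ and $v^\top B^kv$. Orthonormalize them under the null, average each over rotated subsamples, and sum the squares. By Lemma~\ref{lem:HS}, the result is $T_j$.

\section{Nonparametric Tests with Finite-Sample Guarantees}
\label{sec:np}

We now let $P$ and $Q$ be arbitrary distributions on a Polish space $\mathcal X$. The oracle must be restricted in some way for a finite-sample comparison to be possible. Indeed, let $P$ be atomless and let $Q$ be uniform on many points drawn from $P$. The oracle makes no errors, whereas any fixed test has power close to its level on average over such $Q$. In the spirit of \cite{ZG}, we let the oracle see the observations through a smoothing channel $W$, which satisfies the following conditions:
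\begin{itemize}
\item ({\bf A1}) $W(x,dz)=g(z|x)\,\omega(dz)$, where $0\le g\le1$ is Borel and $\omega$ has finite total mass $A$;
\item ({\bf A2}) $W(x,\cdot)\ge\eta\,\omega_0$ for all $x$, where $\eta>0$ and $\omega_0$ is a probability measure.
\end{itemize}
Examples are Gaussian noise on a bounded subset of $\R^d$, and a finite quantizer followed by an erasure with probability $\eta$.

For a distribution $R$, let $g_R(z)=\int g(z|x)\,dR(x)$, and define
\[k_R(x,x')=\int\frac{g(z|x)g(z|x')}{g_R(z)}\,d\omega(z),\qquad T_R(y^m)=\frac1{m!}\sum_{\sigma\in S_m}\prod_{i=1}^mk_R(y_i,y_{\sigma(i)}),\]
with $0/0=0$. When $T_R$ is expanded in powers of $k_R-1$, the first-order term is $m$ times the squared MMD between $R$ and the empirical measure. This is the type of statistic used in \cite{Zhu}.

\begin{theorem}
\label{thm:np}
Assume {\bf A1} and {\bf A2}. For one sample, put $T=T_P(y^m)$ and $\bar Z=e^{A/\eta}$. For two samples, put $T=\inf_RT_R(x^n)T_R(y^m)$ and $\bar Z=e^{2A/\eta}$. The test that rejects when $T>\bar Z/\alpha$ has level $\alpha$. At all sample sizes and every alternative, its type-II error probability is at most twice that of any level $\alpha/(4\bar Z)$ test that sees the observations through $W$.
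\end{theorem}
\begin{IEEEproof}
Let the reduction pass each observation through $W$ and then permute each sample at random. The permutation does not change the law of the smoothed data. Expanding the square in \eqref{eq:T} gives the stated $T$, which is universally measurable as an infimum of a Borel function. By Theorem~\ref{thm:suff} and independence of the samples, it suffices to show that $\E_RT_R(y^m)\le e^{A/\eta}$.

Let $1=\lambda_0\ge\lambda_1\ge\cdots$ be the squared singular values of $W:L^2(RW)\to L^2(R)$. Since $g\le1$, we have $\sum_i\lambda_i=\iint g^2/g_R\,d\omega\,dR\le A$. Next, if $\eta<1$, write $W=\eta\omega_0+(1-\eta)W'$. Then
\[\operatorname{Var}_R(Wf)\le(1-\eta)^2\operatorname{Var}_{RW'}f\le(1-\eta)\operatorname{Var}_{RW}f,\]
so $\lambda_1\le1-\eta$; this is trivial if $\eta=1$. The reduction acts as the $m$-th symmetric power of $W$. Lemma~\ref{lem:HS} now gives
\begin{equation}
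\label{eq:sym}
\E_RT_R(y^m)=\sum_{0\le i_1\le\cdots\le i_m}\lambda_{i_1}\cdots\lambda_{i_m}\le\prod_{i\ge1}\frac1{1-\lambda_i}\le\exp\Big(\frac1\eta\sum_{i\ge1}\lambda_i\Big)\le e^{A/\eta}.
\end{equation}
\end{IEEEproof}

For independent coordinates, the argument can be iterated to remove the dimension as well.

\begin{corollary}
Consider one-sample testing of $P^{\otimes d}$ on $\mathcal X^d$, and put $\bar Z=\exp(e^{A/\eta}/\eta)$. For all $m$ and $d$ there is a level $\alpha$ test with the following property. At every product alternative, its type-II error probability is at most twice that of any level $\alpha/(4\bar Z)$ test that sees each entry through $W$ and is invariant under permutations of the coordinates.
\end{corollary}
\begin{IEEEproof}
Apply the preceding reduction independently to each column of the data, and then permute the columns at random. This does not change the error probabilities of the competitor. Apart from the value $1$ for constants, the squared singular values for one column are at most $1-\eta$ and have sum at most $e^{A/\eta}$. Apply \eqref{eq:sym} to these values.
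\end{IEEEproof}

\begin{remark}
Take refining finite partitions that generate the Borel sets. Let $W_j$ quantize to the $j$-th partition and erase with probability $1/j$, and combine the resulting statistics as in \eqref{eq:test}. The type-II error of this test is at most twice the optimum of each quantized problem at a fixed level. Relative entropy and R\'enyi divergence are limits of their quantized versions. The test therefore attains the exponents of \cite{Zhu} on every Polish space, without the local compactness assumed there. For one sample, this use of partitions goes back to \cite{Tusnady}.
\end{remark}

\section{Application to Independence Testing}
\label{sec:indep}

Let $(x_i,y_i)$, $i=1,\dots,n$, be i.i.d.\ Gaussian vectors in $\R^{d_1}\times\R^{d_2}$, with unknown mean and covariance. The null hypothesis is that $x_i$ and $y_i$ are independent. A test is invariant if it is unchanged under separate invertible affine maps of the two components. The maximal invariant is the pair of projections onto the column spaces of the two centered data matrices. We treat the pairs as one sample in dimension $d=d_1+d_2$, draw rotated subsamples, and define $T_\star$ by \eqref{eq:test}.

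\begin{theorem}
\label{thm:indep}
Theorem~\ref{thm:main} holds for independence testing, for all $d_1$ and $d_2$ and every Gaussian alternative.
\end{theorem}
\begin{IEEEproof}
The proof of Theorem~\ref{thm:main} uses the model only through Theorem~\ref{thm:trace} and Lemma~\ref{lem:sharp}. The appendices prove both for this problem too.
\end{IEEEproof}

One test thus matches the best test based on the sample canonical correlations, whatever the number and the sizes of the population canonical correlations.

\section{Conclusion and Discussion}
\label{sec:concl}

For the classical Gaussian problems, not knowing the alternative costs a vanishing fraction of the sample, uniformly in the dimension. The proof uses neither the asymptotics of the oracle's likelihood ratio nor any limit theorem for random matrices. It needs only a count of the invariants that survive subsampling.

Three limitations remain. The result is a fundamental limit: our constants are large, and we give no polynomial-time algorithm for $T_\star$. For non-Gaussian data, our guarantee is relative to a smoothed oracle, and it is dimension-free only for independent coordinates. Finally, with three or more samples the invariants include traces of words in several matrices. Their number grows exponentially with the degree, and we do not know whether efficiency one is then attainable.

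\appendices
\section{Rotated Subsampling on Polynomials}
\label{app:poly}

\subsection{Background}

Consider complex polynomials in the entries of a matrix $Y$ with $d$ columns. The group $\GL(d)$ acts by $Y\mapsto YA$, and hence also on polynomials in vectors and symmetric matrices formed from $Y$. The irreducible representations that occur are indexed by partitions $\nu=(\nu_1\ge\nu_2\ge\cdots)$ with at most $d$ rows. A polynomial has \emph{type} $\nu$ if it lies in the corresponding isotypic component. It is then homogeneous of degree $|\nu|=\sum_i\nu_i$. We write $\mu\subseteq\nu$ if $\mu_i\le\nu_i$ for all $i$. We use the following classical facts \cite{GW,Fulton}.

\begin{itemize}
\item ({\bf F1}) The $\Or(r)$-invariant polynomials in $Y\in\R^{r\times d}$ are the polynomials in $Y^\top Y$. The polynomials in a symmetric matrix $S$ form a direct sum of irreducible spaces $\mathcal P_\kappa$ of type $2\kappa$, one for each partition $\kappa$. The space $\mathcal P_\kappa$ contains $\Delta_\kappa=\prod_iD_i^{\kappa_i-\kappa_{i+1}}$, where $D_i$ is the $i$-th leading principal minor of $S$. It vanishes under $S=Y^\top Y$ exactly when $\kappa$ has more than $r$ rows.
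\item ({\bf F2}) If $\nu$ occurs in the tensor product of $\mu$ and $\mu'$, then $\mu,\mu'\subseteq\nu$ and $\nu_{2i-1}\le\mu_i+\mu'_i$. Polynomials in one vector contain each one-row type once, and no other types. If $\mu'$ has one row, then $\nu$ occurs at most once and $\mu_i\ge\nu_{i+1}$.
\item ({\bf F3}) The $\Or(d)$-fixed subspace of an irreducible representation has dimension at most one.
\item ({\bf F4}) The restriction of $\nu$ to $\GL(d_1)$, $d_1\le d$, contains only types $\mu\subseteq\nu$. Under $\GL(d_1)\times\GL(d_2)$, the polynomials in a $d_1\times d_2$ matrix form the direct sum of the representations $\mu\otimes\mu$, each occurring once.
\end{itemize}
By {\bf F2}, a polynomial of type $\nu$ in two groups of variables is a sum of products of polynomials in the separate groups, each factor having a type contained in $\nu$.

Give polynomials the inner product in which the monomials $Y^a$ are orthogonal with squared norm $a!$. It is invariant under orthogonal maps of the rows and unitary maps of the columns, so distinct types are orthogonal. With $G$ standard Gaussian, the Wick map
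\[\wick p(Y)=\E\,p(Y+\mathrm iG)\]
is an isometry onto a dense subspace of Gaussian $L^2$. It sends degree $k$ to the $k$-th Hermite space and commutes with rotations of the rows \cite{Janson}. Thus $K\wick p=\wick{\bar p}$, where $\bar p$ is the average of $p$ over $\mathcal O_N\times\mathcal O_M$. This averaging preserves type. By the preceding paragraph, if $p$ has type $\nu$, then $\wick p$ is a sum of polynomials of types contained in $\nu$.

We also need a classical computation from the theory of zonal polynomials. Let $Y$ have $r'$ rows, and let $Y_0$ consist of the first $r$. Let $q\in\mathcal P_\kappa$, where $\kappa$ has at most $r$ rows. By {\bf F1} and Schur's lemma, the $\Or(r')$-average of $q(Y_0^\top Y_0)$ is $c_\kappa q(Y^\top Y)$ for a scalar $c_\kappa$. To find it, take $q=\Delta_\kappa$ and a standard Gaussian $Y$. By Bartlett's decomposition \cite{Muirhead}, $\Delta_\kappa(Y_0^\top Y_0)$ is a product of independent variables $(\chi^2_{r-i+1})^{\kappa_i}$. Taking expectations gives
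\begin{equation}
\label{eq:ck}
c_\kappa=\prod_i\frac{((r-i+1)/2)_{\kappa_i}}{((r'-i+1)/2)_{\kappa_i}}\le\prod_i\frac{(r/2)_{\kappa_i}}{(r'/2)_{\kappa_i}},
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$. Averaging is an orthogonal projection, and $q(Y^\top Y)-q(Y_0^\top Y_0)$ is orthogonal to all polynomials in $Y_0$. Hence averaging multiplies the squared norm of $q(Y_0^\top Y_0)$ by $c_\kappa$.

\subsection{Contraction Bounds}

Let $0<\delta\le\min\{1-n/N,1-m/M\}$. Put $\theta=\delta/64$, $\theta'=\delta^2/128$, and
\[w(\nu)=(1+\theta'\nu_1)^{-2}(1+\theta'\nu_2)^{-2}\prod_{i\ge3}(1+\theta\nu_i)^{-2}.\]
Norms of functions refer to standard Gaussian data.

\begin{lemma}
\label{lem:contract}
\mbox{}
\begin{enumerate}
\item[a)] Suppose that $N-n,M-m\ge4$ and $n/N,m/M\ge1/2$. For every $f\in L^2$, with Hermite components $f_k$,
\[\|Kf\|^2\le\sum_k\Big(1-\frac{1-e^{-\delta k}}9\Big)\|f_k\|^2.\]
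\item[b)] Suppose that $N-n,M-m\ge64$. If $p$ has type $\nu$, then $\|\bar p\|^2\le2w(\nu)^2\|p\|^2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We begin with a single sample. Put
\[\xi=1-n/N,\qquad s=\lfloor(N-n-1)/2\rfloor\ge\xi N/4,\qquad\psi(l)=(1+l/N)^{-s}.\]
Let $e_0=\mathbf 1/\sqrt N$. The normalized indicator of the first $n$ coordinates is $\sqrt{1-\xi}\,e_0+\sqrt\xi\,e$ for a unit vector $e\perp e_0$. Let $\mathcal C$ be the space of vectors supported on these coordinates with sum zero. It is orthogonal to $e_0$ and $e$, so $\mathcal C'=\mathcal C\oplus\R e$ is an $n$-dimensional subspace of $e_0^\perp$. Write $t_0$, $t$ and $Y_{\mathcal C}$ for the components of $Y$ along $e_0$, $e$ and $\mathcal C$. A polynomial $p$ in the first $n$ rows is a polynomial in $t'=\sqrt{1-\xi}\,t_0+\sqrt\xi\,t$ and $Y_{\mathcal C}$.

Decompose $p=\sum_\mu p_\mu$ by type, for the action of $\GL(d)$ on the components in $e_0^\perp$ alone. The group $\mathcal O_N=\Or(e_0^\perp)$ commutes with this action, so the $\bar p_\mu$ are orthogonal. We may first average $p_\mu$ over $\Or(\mathcal C')$, which does not increase its norm. By {\bf F1} the result vanishes unless $\mu=2\kappa$, in which case we call $\mu$ even. Then the coefficient of each monomial in $t_0$ lies in $\mathcal P_\kappa$, and \eqref{eq:ck} applies with $r=n$ and $r'=N-1$. Since $n/2+s\le(N-1)/2$,
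\[\frac{(n/2)_k}{((N-1)/2)_k}\le\frac{(n/2)_k}{(n/2+s)_k}=\prod_{j=0}^{s-1}\frac{n/2+j}{n/2+j+k}\le\psi(2k).\]
We obtain
\begin{equation}
\label{eq:basic}
\|\bar p\|^2\le\sum_{\mu\text{ even}}\|p_\mu\|^2\prod_i\psi(\mu_i).
\end{equation}
If $p$ has type $\nu$, then {\bf F2} gives $\mu_i\ge\nu_{i+1}$ whenever $p_\mu\ne0$. Therefore
\begin{equation}
\label{eq:rows}
\|\bar p\|^2\le\|p\|^2\prod_{i\ge2}\psi(\nu_i).
\end{equation}

Next let $p$ be homogeneous of degree $k$, and let $p^{(i)}$ be its part of degree $i$ in $t'$. Let $L_i$ be a binomial variable with parameters $(i,\xi)$. Expanding the monomials in $t'$ and using Vandermonde's identity, we find that the part of $p^{(i)}$ of degree $l$ in $t$ has squared norm $\mathbf P(L_i=l)\|p^{(i)}\|^2$. These parts are orthogonal for distinct $(i,l)$, and their degree in the components in $e_0^\perp$ is $k-i+l$. As $\prod_j\psi(\mu_j)\le\psi(|\mu|)$, \eqref{eq:basic} yields
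\begin{equation}
\label{eq:degree}
\|\bar p\|^2\le\|p\|^2\max_{0\le i\le k}\E\big[\psi(k-i+L_i)\,1\{k-i+L_i\text{ is even}\}\big].
\end{equation}

\emph{Proof of a).} If $i\le k/2$, the expectation in \eqref{eq:degree} is at most $\psi(k/2)\le(1+\delta k/8)^{-1}$. If $i>k/2$, the parity condition bounds it by $(1+(1-2\xi)^i)/2\le(1+e^{-\delta k})/2$, since $\xi\le1/2$. Both bounds are at most $1-(1-e^{-\delta k})/9$. This proves a) for one sample.

For two samples, $K$ is a tensor product and preserves the degree in each sample. The bounds for degrees $k'$ and $k''$ multiply. The claim follows from
\[(1-a/9)(1-b/9)\le1-(a+b-ab)/9,\qquad a=1-e^{-\delta k'},\quad b=1-e^{-\delta k''}.\]

\emph{Proof of b).} Now $s\ge16$, so Bernoulli's inequality gives $\psi(l)\le(1+\theta l)^{-16}$. The variable $k-i+L_i$ stochastically dominates $L_k$. By Chernoff's bound, the maximum in \eqref{eq:degree} is at most
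\[\mathbf P(L_k\le\xi k/2)+\psi(\xi k/2)\le e^{-\delta k/8}+(1+\theta'k)^{-16}\le2(1+\theta'k)^{-16}.\]
For two samples, decompose $p$ by its types $(\nu',\nu'')$ in the separate samples. These parts remain orthogonal after averaging, and the one-sample bounds multiply. By \eqref{eq:rows} and {\bf F2}, each part is contracted in squared norm by a factor at most
\[\prod_{i\ge2}(1+\theta\nu'_i)^{-16}(1+\theta\nu''_i)^{-16}\le\prod_{i\ge2}(1+\theta\nu_{2i-1})^{-16}\le\prod_{i\ge3}(1+\theta\nu_i)^{-8}.\]
By the bound on \eqref{eq:degree}, the factor is also at most
\[4(1+\theta'|\nu|)^{-16}\le4(1+\theta'\nu_1)^{-8}(1+\theta'\nu_2)^{-8}.\]
The geometric mean of these two bounds is $2w(\nu)^2$. For one sample, take $\nu''$ empty.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:trace}}
\label{app:trace}

By invariance we may take the data to be standard Gaussian. Let $V$ be the space of square-integrable invariant functions of samples of sizes $(n,m)$. Let $V_0\subseteq V$ consist of those that are also fixed by $\mathcal O_n\times\mathcal O_m$. Averaging over this group projects $V$ orthogonally onto $V_0$ and leaves $Kf$ unchanged. By Lemma~\ref{lem:HS}, $Z$ is the squared Hilbert--Schmidt norm of $K$ on $V_0$.

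\subsection{Spaces of Invariants}

We define a subspace $\mathcal E_\nu\subseteq V_0$ for each partition $\nu$. The letters $S_x$ and $S_y$ denote centered scatter matrices.

\subsubsection{One sample} Put $v=\sqrt m\,\bar y$ and $B=S_y$. Let $\mathcal E_\nu$ consist of the functions $q(v,B)$, where $q$ is an $\Or(d)$-invariant polynomial of type $\nu$ in a vector and a symmetric matrix.

\subsubsection{Two samples} If $d>n+m-1$, then $V$ contains only constants and $Z=1$. Otherwise let $\bar z$ be the pooled mean, and put
\[u=\sqrt{\tfrac{nm}{n+m}}\,(\bar x-\bar y),\qquad S=uu^\top+S_x+S_y,\qquad v=S^{-1/2}u,\qquad B=S^{-1/2}S_xS^{-1/2}.\]
Define $\mathcal E_\nu$ as for one sample. Let $F$ be the centered pooled data matrix multiplied on the right by $S^{-1/2}$. It is a uniform orthonormal $d$-frame in $\mathbf 1^\perp$, independent of $(\bar z,S)$. The maximal invariant is $FF^\top$, and $(v,B)$ is a function of $F$. For $O\in\Or(d)$, the map $F\mapsto FO$ preserves the law of $F$, fixes $FF^\top$, and sends $(v,B)$ to $(O^\top v,O^\top BO)$.

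\subsubsection{Independence} If $\max\{d_1,d_2\}>n-1$, one projection is constant. The group $\mathcal O_n$ is transitive on the values of the other, so $V_0$ contains only constants and $Z=1$. Otherwise form the frames $F_x$ and $F_y$ from the two components separately. They are independent and uniform, and independent of $(\bar x,\bar y,S_x,S_y)$. Put $\Gamma=F_x^\top F_y$, so that the cross-scatter matrix is $S_{xy}=S_x^{1/2}\Gamma S_y^{1/2}$. Let $\mathcal E_\nu$ consist of the $\Or(d_1)\times\Or(d_2)$-invariant polynomials in $\Gamma$ of $\GL(d_1)$-type $\nu$. It is zero if $\nu$ has more than $d_1$ rows.

In the first two cases, {\bf F1} and {\bf F2} show that the multiplicity of $\nu$ among polynomials in $(v,B)$ is at most the number of partitions contained in $\nu$. In the third, {\bf F4} applies. Together with {\bf F3}, this gives in all cases
\begin{equation}
\label{eq:dim}
\dim\mathcal E_\nu\le\#\{\mu:\mu\subseteq\nu\}.
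\end{equation}

\begin{lemma}
\label{lem:orth}
If $f\in V_0$ is orthogonal to $\mathcal E_\mu$ for all $\mu\subseteq\nu$, then $f$ is orthogonal to $\wick p$ for every polynomial $p$ of type $\nu$ in the data.
\end{lemma}
\begin{IEEEproof}
The hypothesis passes to subpartitions, and $\wick p$ is a sum of polynomials of types contained in $\nu$. It therefore suffices to prove that $f\perp p$. We may average $p$ over $\mathcal O_n\times\mathcal O_m$. By {\bf F1} it is then a polynomial in the sample means and scatter matrices. This polynomial can be chosen of type $\nu$, because substitution commutes with $\GL(d)$.

For one sample, a further average over $\Or(d)$ places $p$ in $\mathcal E_\nu$, and we are done.

For two samples, express the means and $S_y$ in terms of $(\bar z,S)$ and $(u,S_x)$. This substitution also commutes with $\GL(d)$, so by {\bf F2}
\[p=\sum_ja_j(\bar z,S)\,b_j(u,S_x),\]
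where $b_j$ has a type $\mu^j\subseteq\nu$. Condition on $(\bar z,S)$. Then
\[b_j(u,S_x)=b_j(S^{1/2}v,\,S^{1/2}BS^{1/2})\]
is a polynomial of type $\mu^j$ in $(v,B)$. Averaging it over $F\mapsto FO$ does not change its inner product with $f$, and produces an element of $\mathcal E_{\mu^j}$. Each conditional inner product is thus zero.

For independence, {\bf F4} and {\bf F2} give $p=\sum_ja_j(\bar x,\bar y,S_x,S_y)\,b_j(S_{xy})$, where $b_j$ has a $\GL(d_1)$-type contained in $\nu$. Condition on the arguments of $a_j$. Then $b_j(S_{xy})$ is a polynomial in $\Gamma$ of the same type, and we average over $\Or(d_1)\times\Or(d_2)$ as before.
\end{IEEEproof}

\subsection{Summation over Partitions}

Sum separately over $\nu_1$, over $\nu_2$, and over the multiplicities of the remaining row lengths. Since $\int_0^\infty-\ln(1-(1+x)^{-2})\,dx=\ln4$, comparison of sums with integrals gives
\begin{equation}
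\label{eq:sumw}
\sum_\nu w(\nu)\le\Big(\sum_{l\ge0}(1+\theta'l)^{-2}\Big)^2\prod_{l\ge1}\frac1{1-(1+\theta l)^{-2}}\le(1+1/\theta')^2\,4^{1/\theta}.
\end{equation}
We can therefore list the partitions with at most $d$ rows as $\nu^1,\nu^2,\dots$ in nonincreasing order of $w$. Since $w$ strictly decreases under strict inclusion, every partition comes after its proper subpartitions.

Let $V_j$ be the orthogonal complement of $\sum_{i<j}\mathcal E_{\nu^i}$ in $\sum_{i\le j}\mathcal E_{\nu^i}$. Then $\dim V_j\le\dim\mathcal E_{\nu^j}$. By Lemma~\ref{lem:orth} and the density of polynomials, the spaces $V_j$, $j\ge1$, form an orthogonal decomposition of $V_0$. The same lemma shows that $f\in V_j$ has no Wick component of type $\nu^i$ for $i<j$. As $K$ preserves types, Lemma~\ref{lem:contract}\,b) gives $\|Kf\|^2\le2w(\nu^j)^2\|f\|^2$. Using \eqref{eq:dim}, the inequality $w(\nu)\le w(\mu)$ for $\mu\subseteq\nu$, and \eqref{eq:sumw}, we conclude that
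\[Z\le2\sum_\nu\sum_{\mu\subseteq\nu}w(\nu)^2\le2\Big(\sum_\nu w(\nu)\Big)^2\le2\,(129/\delta^2)^4\,4^{128/\delta}\le e^{200/\delta}.\]
This proves the theorem.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:sharp}}
\label{app:sharp}

We give two ways of improving one error probability at the expense of the other, and then combine them. The argument applies to all three testing problems.

\subsection{Reducing a Moderate Error Probability}

Suppose that $(\alpha,\beta)$ is achievable at $(n,m)$, with $\alpha\le1/2$ and $\alpha+\beta<1$. Let $(N,M)$ and $\delta$ satisfy the conditions of Lemma~\ref{lem:contract}\,a). We claim that
\begin{equation}
\label{eq:move1}
\big((1-\sqrt\delta/54)\,\alpha,\ 2\beta\big)\text{ is achievable at }(N,M).
\end{equation}

The null law of the maximal invariant is either atomless or a point mass. Its law under the alternative is absolutely continuous with respect to the null law. A point mass is excluded by $\alpha+\beta<1$. By Lyapunov's convexity theorem, we may thus take the given test to be an indicator $f$. Let $a\le\alpha$ be its null mean. The new test is $(Kf)^2$, which rejects when two independent draws of rotated subsamples both lead to rejection. It is invariant. Since $1-(Kf)^2\le2K(1-f)$, its type-II error probability is at most $2\beta$.

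Its type-I error probability is $\|Kf\|^2$. To bound it, we use the rotation argument of \cite{KO}. Let $G,G'$ be independent standard Gaussian data sets, put $G_t=G\cos t+G'\sin t$, and let $q=\lceil\pi/(2\sqrt\delta)\rceil\le3/\sqrt\delta$. A union bound over $q$ equal steps from $t=0$ to $t=\pi/2$ gives
\[a(1-a)\le q\,\mathbf P\big(f(G_0)=1,\ f(G_{\pi/(2q)})=0\big)=q\sum_k\Big(1-\cos^k\frac\pi{2q}\Big)\|f_k\|^2.\]
Since $\cos(\pi/(2q))\ge1-\delta/2\ge e^{-\delta}$ and $a\le1/2$, it follows that $\sum_k(1-e^{-\delta k})\|f_k\|^2\ge a\sqrt\delta/6$. Lemma~\ref{lem:contract}\,a) now gives $\|Kf\|^2\le(1-\sqrt\delta/54)a$, proving \eqref{eq:move1}.

The claim also holds with the two error probabilities interchanged. Indeed, under the alternative each sample can be standardized by its own affine map. These maps commute with $K$, and Lemma~\ref{lem:contract}\,a) does not require $f$ to be invariant.

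\subsection{Reducing a Small Error Probability}

Suppose that a test $\phi$ achieves $(\alpha,\beta)$ at $(n,m)$, with $0<\beta\le1$. Let $0<\tau\le1$, $N\ge(1+\tau)n$ and $M\ge(1+\tau)m$. We claim that
\begin{equation}
\label{eq:move2}
\big(4\alpha/\tau,\ 4\beta^{1+\tau/2}\big)\text{ is achievable at }(N,M).
\end{equation}
Let $U$ be the average of $1-\phi$ over all $J=\binom Nn\binom Mm$ ordinary subsamples, and accept when $U\ge1-\tau/4$. This test is invariant. By Markov's inequality, its type-I error probability is at most $4\alpha/\tau$.

Finner's inequality \cite{Finner} states the following. If the $f_I\ge0$ are functions of subsets $I$ of a family of independent variables, and the weights $c_I>0$ satisfy $\sum_{I\ni i}c_I\le1$ for every $i$, then $\E\prod_If_I^{c_I}\le\prod_I(\E f_I)^{c_I}$. Take $c_I=(1+\tau)/J$, and let $f_I$ be $\beta^{-(1-\phi)}$ evaluated on subsample $I$. Under the alternative, convexity gives $\E f_I\le1+\beta(1/\beta-1)\le2$. Hence $\E\beta^{-(1+\tau)U}\le4$, and the type-II error probability is at most $4\beta^{(1+\tau)(1-\tau/4)}\le4\beta^{1+\tau/2}$. This proves \eqref{eq:move2}, and the two error probabilities can again be interchanged.

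\subsection{Combining the Two Steps}

By symmetry, assume that $\beta\le e^{-32r/\eps}$. Put $\tau=\eps/4$ and $\delta=\tau/(2r)$. Define
\[n^{(0)}=n+8,\qquad n^{(i+1)}=\lceil(1+\tau/r)n^{(i)}\rceil+3,\]
and define $m^{(i)}$ likewise. Consecutive sizes satisfy the conditions of Lemma~\ref{lem:contract}\,a), and $2^r\beta<1/2$. We can therefore apply \eqref{eq:move1} $r$ times, and then \eqref{eq:move2} once. The final size of the first sample is at most
\[e^{2\tau}(n+8+4r)+1\le(1+\eps)n+25r,\]
and similarly for the second. The final error probabilities are at most
\[\frac{16\alpha}\eps\,e^{-\sqrt{r\eps}/153}\qquad\text{and}\qquad4^{r+1}\beta^{1+\eps/8}.\]
The first is at most $\alpha/\Lambda$ by the choice of $r$. The second is at most $\beta/\Lambda$, because $\beta^{\eps/8}\le e^{-4r}$ and $4^{r+1}\Lambda\le e^{4r}$.\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Hoeffding} W.~Hoeffding, ``Asymptotically optimal tests for multinomial distributions,'' \emph{Ann. Math. Statist.}, vol.~36, 1965.
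\bibitem{Gutman} M.~Gutman, ``Asymptotically optimal classification for multiple tests with empirically observed statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, 1989.
\bibitem{Tusnady} G.~Tusn\'ady, ``On asymptotically optimal tests,'' \emph{Ann. Statist.}, vol.~5, 1977.
\bibitem{ZG} O.~Zeitouni and M.~Gutman, ``On universal hypotheses testing via large deviations,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, 1991.
\bibitem{Zhu} S.~Zhu, B.~Chen, Z.~Chen, and P.~Yang, ``Asymptotically optimal one- and two-sample testing with kernels,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021.
\bibitem{GCG} A.~Grootveld, B.~Chen, and V.~Gandikota, ``Asymptotically optimal tests for one- and two-sample problems,'' arXiv:2601.11727, 2026.
\bibitem{HRK} K.~V. Harsha, J.~Ravi, and T.~Koch, ``Second-order asymptotics of two-sample tests,'' arXiv:2601.09196, 2026.
\bibitem{Ramdas26} A.~Ramdas, ``Log-optimal two-sample testing by betting,'' arXiv:2611.19062, 2026.
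\bibitem{Bahadur} R.~R. Bahadur, ``An optimal property of the likelihood ratio statistic,'' in \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, vol.~1, 1967.
\bibitem{Hsieh} H.~K. Hsieh, ``On asymptotic optimality of likelihood ratio tests for multivariate normal distributions,'' \emph{Ann. Statist.}, vol.~7, 1979.
\bibitem{Unnikrishnan} J.~Unnikrishnan, D.~Huang, S.~Meyn, A.~Surana, and V.~Veeravalli, ``Universal and composite hypothesis testing via mismatched divergence,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{Ramdas15} A.~Ramdas, S.~Reddi, B.~P\'oczos, A.~Singh, and L.~Wasserman, ``On the decreasing power of kernel and distance based nonparametric hypothesis tests in high dimensions,'' in \emph{Proc. AAAI}, 2015.
\bibitem{KP} A.~B. Kock and D.~Preinerstorfer, ``Power in high-dimensional testing problems,'' \emph{Econometrica}, vol.~87, 2019.
\bibitem{Muirhead} R.~J. Muirhead, \emph{Aspects of Multivariate Statistical Theory}. Wiley, 1982.
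\bibitem{OMH} A.~Onatski, M.~Moreira, and M.~Hallin, ``Signal detection in high dimension: The multispiked case,'' \emph{Ann. Statist.}, vol.~42, 2014.
\bibitem{JO} I.~M. Johnstone and A.~Onatski, ``Testing in high-dimensional spiked models,'' \emph{Ann. Statist.}, vol.~48, 2020.
\bibitem{Dobriban} E.~Dobriban, ``Sharp detection in PCA under correlations: All eigenvalues matter,'' \emph{Ann. Statist.}, vol.~45, 2017.
\bibitem{BDMN} P.~Bianchi, M.~Debbah, M.~Ma\"ida, and J.~Najim, ``Performance of statistical tests for single-source detection using random matrix theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{CaiMa} T.~T. Cai and Z.~Ma, ``Optimal hypothesis testing for high dimensional covariance matrices,'' \emph{Bernoulli}, vol.~19, 2013.
\bibitem{HPT} P.~R. Hansen, W.~Ploberger, and C.~Tong, ``Local optimality and rigidity of Frobenius tests for dense high-dimensional covariance alternatives,'' arXiv:2609.27200, 2026.
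\bibitem{FLY} J.~Fan, Y.~Liao, and J.~Yao, ``Power enhancement in high-dimensional cross-sectional tests,'' \emph{Econometrica}, vol.~83, 2015.
\bibitem{Acharya} J.~Acharya, H.~Das, A.~Jafarpour, A.~Orlitsky, S.~Pan, and A.~T. Suresh, ``Competitive classification and closeness testing,'' in \emph{Proc. COLT}, 2012.
\bibitem{HKK} J.-T. Hsieh, D.~Kane, P.~Kothari, J.~Li, S.~Mohanty, and S.~Tiegel, ``Rigorous implications of the low-degree heuristic,'' arXiv:2601.05850, 2026.
\bibitem{HNW} Y.~Han and J.~Niles-Weed, ``Approximate independence of permutation mixtures,'' arXiv:2408.09341, 2024.
\bibitem{Langsrud} \O.~Langsrud, ``Rotation tests,'' \emph{Statist. Comput.}, vol.~15, 2005.
\bibitem{Finner} H.~Finner, ``A generalization of H\"older's inequality and some probability inequalities,'' \emph{Ann. Probab.}, vol.~20, 1992.
\bibitem{KO} G.~Kindler and R.~O'Donnell, ``Gaussian noise sensitivity and Fourier tails,'' in \emph{Proc. IEEE Conf. Computational Complexity}, 2012.
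\bibitem{GW} R.~Goodman and N.~Wallach, \emph{Symmetry, Representations, and Invariants}. Springer, 2009.
\bibitem{Fulton} W.~Fulton, ``Eigenvalues, invariant factors, highest weights, and Schubert calculus,'' \emph{Bull. Amer. Math. Soc.}, vol.~37, 2000.
\bibitem{Janson} S.~Janson, \emph{Gaussian Hilbert Spaces}. Cambridge Univ. Press, 1997.
\end{thebibliography}
\end{document}
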